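\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\ff}{{\bf f}}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\fout}{f_{\rm out}}
\newcommand{\gin}{g_{\rm in}}
\newcommand{\gout}{g_{\rm out}}

\begin{document}

\title{Total non-negativity with moving zeros:\\ the Aissen--Edrei--Schoenberg--Whitney theorem beyond Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Aissen, Edrei, Schoenberg and Whitney describes, in terms of zeros and poles, the power series $f$ for which the matrix with columns $f, xf, x^2f, \ldots$ is totally non-negative. It is the basic link between total non-negativity and real-rootedness.

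We allow the series to change from column to column. We determine all sequences $(f_0,f_1,\ldots)$ for which the matrix with columns $f_0, xf_1, x^2f_2, \ldots$ is totally non-negative, and stays so when terms of the sequence are repeated or omitted. In particular, the matrix is totally non-negative whenever the $f_k$ are polynomials with negative zeros that move towards the origin as $k$ grows.

Consequences include the non-negativity of Jacobi--Trudi determinants with a different alphabet in each column, the total non-negativity of matrices of matching numbers of arbitrary graphs and of the reversed Legendre--Stirling and central factorial triangles, and an extension of the Hartman--Levin disconjugacy criterion.
\end{abstract}

\section{Introduction}

A real matrix, of finite or infinite size, is called {\em totally non-negative} when none of its minors is negative; see \cite{Brenti95,Pinkus} for background. Several standard examples are conveniently described by the generating function of column $k$:
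\begin{itemize}
\item for the binomial coefficients it is $x^k/(1-x)^{k+1}$;
\item for the Stirling numbers of the second kind it is $x^k/\prod_{i=1}^k(1-ix)$; and
\item for the Toeplitz matrix of a real-rooted polynomial $p$ with non-negative coefficients it is $x^kp(x)$.
\end{itemize}
To treat these together, let $\ff=(f_0,f_1,\ldots)$ be a sequence of real formal power series with constant term $1$, and define $T^{\ff}=[T^{\ff}(m,k)]_{m,k\geq0}$ by
$$
\sum_{m\geq 0}T^{\ff}(m,k)x^m=x^kf_k(x).
$$
If every $f_k$ is the same series $f$ then $T^{\ff}$ is a Toeplitz matrix. The theorem of Aissen, Edrei, Schoenberg and Whitney \cite{ASW,Edrei} says that this matrix is totally non-negative if and only if
\begin{equation}\label{eq-edrei}
f(x)=e^{\gamma x}\prod_{i\geq1}\frac{1+\beta_ix}{1-\alpha_ix}
\end{equation}
with $\gamma,\alpha_i,\beta_i\geq0$ and $\sum_i(\alpha_i+\beta_i)<\infty$. We call such an $f$ an {\em Edrei series}, and write $\gamma(f)$ and $\beta_1(f)\geq\beta_2(f)\geq\cdots$ for its parameters.

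It is also well known that $T^{\ff}$ is totally non-negative if $f_0$ and all the ratios $f_{k+1}/f_k$ are Edrei series (see Lemma \ref{lem-chain}). In that situation zeros and poles may be added as $k$ grows, but they never move. The real-rooted families of combinatorics seldom behave like this. Typically consecutive members interlace, and every zero moves at every step. Our main result says exactly how much movement is allowed.

\begin{defn}\label{def-decay}
The sequence $\ff$ has {\em restricted decay} if each $f_k$ is an Edrei series and, for all $k<\ell$,
\begin{itemize}
\item[(a)] $\beta_i(f_\ell)\geq\beta_{i+1}(f_k)$ for every $i\geq1$,
\item[(b)] $\gamma(f_\ell)\geq\gamma(f_k)$, and
\item[(c)] every pole of $f_k$ is a pole of $f_\ell$ of at least the same order.
\end{itemize}
\end{defn}
So $\beta_i$ is free to increase. It may also decrease, but never below an earlier value of $\beta_{i+1}$.

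Every lower triangular matrix with $1$'s on the diagonal is of the form $T^{\ff}$, and to say anything about the zeros of a column one has to be able to repeat it. A {\em resampling} of $\ff$ is a sequence $(f_{j_0},f_{j_1},\ldots)$ with $j_0\leq j_1\leq\cdots$. Restricted decay is inherited by resamplings.

\begin{thm}\label{thm-main}
Let $\ff$ be a sequence of real power series with constant term $1$.
\begin{enumerate}
\item\label{item1} If $\ff$ has restricted decay then $T^{\ff}$ is totally non-negative, and so is the matrix of every resampling of $\ff$.
\item\label{item2} If $\ff$ does not have restricted decay then some resampling of $\ff$, with at most two distinct terms, has a matrix that is not totally non-negative.
\end{enumerate}
\end{thm}

For constant $\ff$ this is the classical theorem, which we use in the proof. The most useful new case is the following.

\begin{cor}\label{cor-monotone}
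If $f_k=\prod_i(1+b_{k,i}x)$ are polynomials with $0\leq b_{0,i}\leq b_{1,i}\leq\cdots$ for each $i$, then $T^{\ff}$ is totally non-negative.
\end{cor}

Here are some instances.
\begin{itemize}
\item Let $X_1\geq X_2\geq\cdots\geq X_r$ (coordinatewise) be vectors of non-negative reals, and let $e_j$ denote an elementary symmetric polynomial. Then for all partitions $\lambda,\mu$,
$$
\det\left[e_{\lambda_i-\mu_j-i+j}(X_j)\right]_{i,j=1}^r\geq0.
$$
For equal $X_j$ this determinant is a skew Schur polynomial.
\item Let $G$ be any graph with vertices $v_1,v_2,\ldots$, let $G_k$ be induced by $v_1,\ldots,v_k$, and let $M_j(G_k)$ count its matchings with $j$ edges. By the interlacing theorem of Heilmann and Lieb \cite{HL}, $[M_{m-k}(G_k)]_{m,k\geq0}$ is totally non-negative. By resampling, the same is true of the matrix $[R_{m-k}(B_k)]_{m,k\geq0}$ of rook numbers, where $B_k$ consists of the first $k$ columns of an arbitrary board.
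\item If $\sum_jc_jx^j$ is a polynomial with $c_0=1$ and only negative zeros, and $0<t_0\leq t_1\leq\cdots$, then the entrywise product $[t_k^{\,m}c_{m-k}]_{m,k\geq0}$ of a Vandermonde and a Toeplitz matrix is totally non-negative.
\end{itemize}

Two small examples indicate the limits of Corollary \ref{cor-monotone}. The shift by $x^k$ is needed: the coefficients of $(1+3x)(1+x)$, $(1+3x)(1+2x)$ and $(1+4x)(1+2x)$ form a matrix of determinant $-1$. And poles, unlike zeros, may not move: if $f_0=1/(1-x)$ and $f_1=f_2=1/(1-2x)$ then the minor of $T^{\ff}$ in rows $1,2,3$ and columns $0,1,2$ is $-1$.

Our proof does not exhibit the minors as sums of positive terms, which leaves the following question.

\begin{prob}
In Corollary \ref{cor-monotone}, is every minor a polynomial with non-negative coefficients in the $b_{0,i}$ and the differences $b_{k+1,i}-b_{k,i}$?
\end{prob}

The proof of item \ref{item1} of Theorem \ref{thm-main} keeps track of extra determinants, obtained by inserting in front of a column a copy of it with one linear factor removed. The central point is that weak inequalities for one factor force strict inequalities for every other factor. So when the zeros are deformed continuously, no inequality can be the first to fail. For item \ref{item2} we show that an excess of zeros produces a null vector with an impossible sign pattern. The proof is in Section \ref{sec-proof}. First, in Section \ref{sec-app}, we give applications to reversed triangles of Stirling type and to linear differential equations.

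\medskip

The formulation of Theorem \ref{thm-main} was suggested by work of Galvin and Pacurar \cite{GP}, continued by Galvin and Zhang \cite{GZ}. For a non-decreasing sequence ${\bf a}$, Galvin and Pacurar showed that the matrix $S^{{\bf a},{\bf e}}$ expressing the polynomials $\prod_{i\leq m}(x-e_i)$ in terms of the $\prod_{i\leq k}(x-a_i)$ is totally non-negative exactly when ${\bf e}$ satisfies a restricted growth condition. Their proof, like those in \cite{Brenti95,CDDGS,CFR}, uses planar networks. A different extension of the Toeplitz theory, to block Toeplitz matrices, is studied by Athanasiadis and Wagner \cite{AW}.

The closest predecessor of item \ref{item1} comes from differential equations. Hartman \cite{Hartman69} and Levin \cite{Levin} proved that a linear equation is disconjugate if its characteristic roots are real and separated by constants; for disconjugacy of difference equations see \cite{Hartman78}. The matrix counterpart of their hypothesis is that the $f_k$ are polynomials with one fixed common interlacer, and we claim no novelty for that case. Under restricted decay no such separating points need exist, and each zero may travel across the whole negative axis.

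Finally, let $A(m,k)$ be the number of permutations of $\{1,\ldots,m\}$ with $k$ ascents. Brenti \cite[Conjecture 6.10]{Brenti96} conjectured that $[A(m,k)]_{m,k\geq0}$ is totally non-negative, and Mao \cite{Mao} has proved this for minors of order at most $3$. Consecutive Eulerian polynomials interlace, so Corollary \ref{cor-monotone} shows that all minors are non-negative once row $m$ is moved $m$ places to the right. Theorem \ref{thm-main} does not give the conjecture itself.

\section{Reversed triangles and disconjugacy}\label{sec-app}

For ${\bf a}=(a_1,a_2,\ldots)$ the numbers $S(m,k)=S^{{\bf a},{\bf 0}}(m,k)$ are given by $S(0,0)=1$, $S(m,k)=0$ unless $0\leq k\leq m$, and
$$
S(m,k)=S(m-1,k-1)+a_{k+1}S(m-1,k)\qquad(m\geq1).
$$
If all $a_i\geq0$ then $S$ is totally non-negative \cite{Brenti95,GP}. Its {\em reversal} $[S(m,m-k)]_{m,k\geq0}$ is harder to handle. Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDDGS} proved that the reversal is totally non-negative, even coefficientwise, when ${\bf a}$ is a non-negative arithmetic progression. We can treat polynomials of any degree.

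\begin{thm}\label{thm-reversed}
Let $a_i=P(i)$, where $P$ is a polynomial with positive leading coefficient whose zeros all lie in $[0,1]$. Then $[S(m,m-k)]_{m,k\geq0}$ is totally non-negative.
\end{thm}

The choice $P(i)=(i-1)(i-1+z)$ with $0\leq z\leq1$ gives Jacobi--Stirling numbers, including the central factorial ($z=0$) and Legendre--Stirling ($z=1$) numbers. Chen, Fu and Ruan \cite{CFR} ask when a triangle and its reversal are both totally non-negative, and show that it is enough for $S\cdot(1\oplus S)^{-1}$ to be so. Theorem \ref{thm-reversed} lies outside that criterion. For $a_i=i^3$, columns $1,2$ of the latter matrix have entries $124,396$ in row $4$ and $665,1990$ in row $5$, giving a negative minor.

We prove a more general statement. Theorem \ref{thm-reversed} is the case $P_k(t)=P(t-k+2)$.

\begin{thm}\label{thm-recurrence}
For $k\geq1$ let $P_k$ be a polynomial with positive leading coefficient whose zeros all lie in $[-1,k-1]$. Let $U(m,0)=1$ for $m\geq 0$, $U(0,k)=0$ for $k>0$, and
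$$
U(m,k)=U(m-1,k)+P_k(m-1)U(m-1,k-1)\qquad(m,k>0).
$$
Then $[U(m,k)]_{m,k\geq0}$ is totally non-negative.
\end{thm}

We need an interlacing fact of a standard kind (compare \cite[Chapter 4]{Brenti89}).

\begin{claim}\label{clm-interlace}
Let $Q=cx^s\prod_{i=1}^d(1+b_ix)$ with $c>0$ and $b_1\geq\cdots\geq b_d\geq1$, and let $-1\leq\mu<s$. Then
$$
x(1+x)Q'+(x-\mu)Q=c(s-\mu)x^s\prod_{i=1}^{d+1}(1+\tilde b_ix)
$$
with $\tilde b_1\geq b_1\geq\tilde b_2\geq\cdots\geq b_d\geq\tilde b_{d+1}\geq1$.
\end{claim}

\noindent{\em Proof}: The left side is $x^s$ times a polynomial of degree exactly $d+1$ with constant term $c(s-\mu)$. By continuity we may assume that $\mu>-1$ and $b_1>\cdots>b_d>1$. Dividing the left side by $x(1+x)Q$ gives
$$
\frac{s-\mu}{x}+\sum_{i=1}^d\frac1{x+1/b_i}+\frac{1+\mu}{x+1}.
$$
All $d+2$ residues are positive, so there is a zero between each two consecutive poles. \qed

\medskip

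\noindent{\em Proof (of Theorem \ref{thm-recurrence})}: By continuity we may assume that $P_k(k-1)\neq0$ for all $k$. For a polynomial $q(m)=\sum_jq_j\binom mj$ put ${\mathcal E}q=\sum_jq_jx^j$. If ${\mathcal E}q=Q$ then ${\mathcal E}$ sends $\sum_{t=0}^{m-1}q(t)$ to $xQ$, and it sends $(m-\mu)q(m)$ to $x(1+x)Q'+(x-\mu)Q$.

Now $U(m,k)=\sum_{t=0}^{m-1}P_k(t)U(t,k-1)$. Applying Claim \ref{clm-interlace} with $s=k-1$ once for each zero of $P_k$, we find inductively that ${\mathcal E}U(\cdot,k)=c_kx^kf_k$, where $c_k>0$ and $\ff$ satisfies the hypothesis of Corollary \ref{cor-monotone}. Hence
$$
U=\left[\binom mj\right]_{m,j\geq0}\cdot T^{\ff}\cdot{\rm diag}(c_0,c_1,\ldots),
$$
and this is totally non-negative by the Cauchy--Binet formula. \qed

\medskip

For the second application, and again in Section \ref{sec-proof}, we use a theorem of Gantmacher and Krein (see \cite[Section 1]{Karp}). Zero terms are ignored when sign changes are counted.

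\begin{lemma}\label{lem-GK}
If $M$ is a totally non-negative $p\times(p+D)$ matrix of rank $p$, with $D\geq1$, and $Mv=0$, then the sequence $((-1)^kv_k)$ has at most $D-1$ sign changes.
\end{lemma}

\begin{thm}\label{thm-ode}
Let $\lambda_1\geq\cdots\geq\lambda_d$ be continuous real functions on an interval, with $\lambda_{i+1}(t)\leq\lambda_i(s)$ whenever $s\leq t$ and $1\leq i<d$. Write $\prod_i(z-\lambda_i(t))=\sum_jc_j(t)z^j$. Then every real solution of $\sum_jc_j(t)y^{(j)}(t)=0$ changes sign at most $d-1$ times.
\end{thm}

The hypothesis holds if the $\lambda_i$ are separated by constants, which is the case of Hartman and Levin. It also holds if each $\lambda_i$ is non-increasing, with no separation at all.

\medskip

\noindent{\em Proof}: Divide a compact subinterval by points $t_0<\cdots<t_K$ with small spacing $h$, and let $E$ be the forward shift. Replacing $d/dt$ by $(E-1)/h$ gives a recurrence equivalent to $(f_k(-E)y)_k=0$ for $0\leq k<K$, where
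$$
f_k(x)=\prod_{i=1}^d\left(1+\frac{x}{1+h\lambda_i(t_k)}\right).
$$
This sequence, continued by repeating its last term, has restricted decay. The recurrence says that $((-1)^my_m)_{0\leq m<K+d}$ is orthogonal to the first $K$ columns of $T^{\ff}$. By Theorem \ref{thm-main} and Lemma \ref{lem-GK}, $(y_m)$ has at most $d-1$ sign changes. The recurrence is Euler's method for the companion first order system, so every solution of the differential equation is a uniform limit of such sequences as $h\to0$. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We rely on two criteria of Cryer \cite{Cryer73,Cryer76} (see also \cite[Chapter 2]{Pinkus}).

\begin{lemma}\label{lem-cryer}
A lower triangular matrix with $1$'s on the diagonal is totally non-negative if either of the following holds:
\begin{itemize}
\item[(i)] all minors with consecutive rows and with columns $0,1,\ldots,r$, for any $r$, are positive;
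\item[(ii)] all minors with consecutive rows and arbitrary columns are non-negative.
\end{itemize}
\end{lemma}

\begin{conv}
We identify a series $F$ with its column of coefficients, and write $F[n]$ for the coefficient of $x^n$, which we call row $n$. For a power series $F[-1]=0$. We put
$$
\Delta_n(F_0,\ldots,F_r)=\det\big[F_j[n+i]\big]_{i,j=0}^r,
$$
and an empty determinant is $1$. A {\em family} is a sequence $X=(X_0,X_1,\ldots)$ of series with $X_k=x^k+O(x^{k+1})$. It is {\em positive} if $\Delta_n(X_0,\ldots,X_r)>0$ for all $n,r\geq0$. The matrix of a positive family is totally non-negative, by Lemma \ref{lem-cryer}(i).
\end{conv}

We start with the familiar case in which nothing moves.

\begin{lemma}\label{lem-chain}
Suppose that $H_0$ and each ratio $H_{j+1}/H_j$ is an Edrei series times a non-negative power of $x$. Then the matrix with columns $H_0,\ldots,H_r$ is totally non-negative. If moreover $H_j=x^j+O(x^{j+1})$ for each $j$ and $\gamma(H_0)>0$, then $\Delta_n(H_0,\ldots,H_r)>0$ for all $n\geq0$.
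\end{lemma}

\noindent{\em Proof}: The matrix is the Toeplitz matrix of $H_0$ times the matrix with columns $1,H_1/H_0,\ldots,H_r/H_0$. The second factor is totally non-negative by induction on $r$, because putting the column $1$ in front of a matrix preserves total non-negativity. This proves the first statement. For the second, factor out the Toeplitz matrix of $e^{\gamma x}$ instead, where $\gamma=\gamma(H_0)$. The Cauchy--Binet formula gives
$$
\Delta_n(H_0,\ldots,H_r)\geq\Delta_n(e^{\gamma x},xe^{\gamma x},\ldots,x^re^{\gamma x}),
$$
and the right side is a positive multiple of the Vandermonde determinant of $n,\ldots,n+r$. \qed

\medskip

To a family $X$ we attach the linear functionals
$$
\kappa^X_{n,r}(F)=\Delta_n(X_0,\ldots,X_{r-1},F)\qquad(n,r\geq0).
$$
The functional $\kappa^X_{n,r}$ involves only rows $n,\ldots,n+r$ and vanishes on $X_0,\ldots,X_{r-1}$. The coefficients of $F[n]$ and of $F[n+r]$ in it are, respectively,
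\begin{equation}\label{eq-ends}
(-1)^r\Delta_{n+1}(X_0,\ldots,X_{r-1})\qquad\mbox{and}\qquad\Delta_n(X_0,\ldots,X_{r-1}).
\end{equation}
If the second of these is non-zero then there is a unique combination $\varphi^X_{n,r}=\sum_{\ell\leq r}u_\ell X_\ell$ with $u_r=1$ that vanishes in rows $n,\ldots,n+r-1$. By Cramer's rule,
\begin{equation}\label{eq-cramer}
u_\ell=(-1)^{r-\ell}\frac{\Delta_n(X_0,\ldots,\widehat{X_\ell},\ldots,X_r)}{\Delta_n(X_0,\ldots,X_{r-1})},\qquad
\varphi^X_{n,r}[n+r]=\frac{\Delta_n(X_0,\ldots,X_r)}{\Delta_n(X_0,\ldots,X_{r-1})},
\end{equation}
where the hat marks an omitted column.

\begin{defn}
A series $F=x^k+O(x^{k+1})$ {\em fits $X$ at $k$} if $(-1)^{r-k}\kappa^X_{n,r}(F)>0$, that is, if
$$
\Delta_n(X_0,\ldots,X_{k-1},F,X_k,\ldots,X_{r-1})>0,
$$
for all $n\geq0$ and $r\geq k$.
\end{defn}

The next lemma says that all the columns of a positive family may be replaced at once by series that fit. It is a matrix form of the comparison principle of Hartman and Levin. For the general idea of testing a minor with a single alternating vector, see Choudhury \cite{Choudhury}.

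\begin{lemma}\label{lem-select}
Let $X$ be a positive family. Let $Y$ be a family in which each $Y_k$ is a non-negative linear combination of $X_k$ and of series that fit $X$ at $k$. Then $Y$ is positive.
\end{lemma}

\noindent{\em Proof}: We show that $\Delta_n(Y_0,\ldots,Y_r)>0$ by induction on $n+r$. For $n=0$ the determinant is $1$, so let $n\geq1$. By induction $\Delta_n(Y_0,\ldots,Y_{r-1})>0$, and by Lemma \ref{lem-cryer}(i) rows and columns $0,\ldots,n+r-1$ of $Y$ form a totally non-negative matrix. So $\varphi=\varphi^Y_{n,r}=\sum u_\ell Y_\ell$ has $(-1)^{r-\ell}u_\ell\geq0$. By hypothesis $(-1)^{r-\ell}\kappa^X_{n,r}(Y_\ell)\geq0$ for $\ell\leq r$, strictly for $\ell=r$. Therefore
$$
\Delta_n(X_0,\ldots,X_{r-1})\,\varphi[n+r]=\kappa^X_{n,r}(\varphi)=\sum_{\ell\leq r}u_\ell\,\kappa^X_{n,r}(Y_\ell)>0,
$$
and (\ref{eq-cramer}) completes the induction. \qed

\medskip

We next find the signs that occur when a series that fits is interpolated by members of the family.

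\begin{lemma}\label{lem-signs}
Let $X$ be positive, let $F$ fit $X$ at $k$, and let $n\geq0$ and $r\geq k$. Choose $y_0,\ldots,y_{r-1}$ so that $\psi=F-\sum_{\ell<r}y_\ell X_\ell$ vanishes in rows $n,\ldots,n+r-1$. Then
\begin{equation}\label{eq-error}
(-1)^{r-k}\psi[n+r]>0,\qquad(-1)^k\psi[n-1]\geq0,
\end{equation}
and $(-1)^{\ell-k}y_\ell$ is non-negative for $\ell\geq k$ and non-positive for $\ell<k$.
\end{lemma}

\noindent{\em Proof}: Put $\delta=\Delta_n(X_0,\ldots,X_{r-1})>0$. By (\ref{eq-ends}) we have $\kappa^X_{n,r}(F)=\delta\psi[n+r]$ and, if $n\geq1$, $\kappa^X_{n-1,r}(F)=(-1)^r\delta\psi[n-1]$. This gives (\ref{eq-error}).

Now write $\psi_{n,r}$ and $y_\ell(n,r)$ to show the dependence on $n$ and $r$, with $y_\ell(n,r)=0$ for $\ell\geq r$. The difference
$$
\psi_{n,r}-\psi_{n,r+1}=\sum_{\ell\leq r}\big(y_\ell(n,r+1)-y_\ell(n,r)\big)X_\ell
$$
vanishes in rows $n,\ldots,n+r-1$, so it is a multiple of $\varphi^X_{n,r}$. Row $n+r$ shows that the multiplier has sign $(-1)^{r-k}$. By (\ref{eq-cramer}), $(-1)^{\ell-k}y_\ell(n,r)$ is therefore non-decreasing in $r$ for $r\geq k$. If $\ell\geq k$ it is $0$ at $r=k$, so it is non-negative.

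In the same way, for $r\geq1$ the difference
$$
\psi_{n,r}-\psi_{n+1,r}=\sum_{\ell<r}\big(y_\ell(n+1,r)-y_\ell(n,r)\big)X_\ell
$$
is a multiple of $\varphi^X_{n+1,r-1}$, and row $n+r$ again shows that the multiplier has sign $(-1)^{r-k}$. So $(-1)^{\ell-k}y_\ell(n,r)$ is non-increasing in $n$. If $\ell<k$ it is $0$ at $n=0$, since $F=O(x^k)$, so it is non-positive. \qed

\medskip

The following step is the only one that uses the direction in which the zeros move.

\begin{lemma}\label{lem-transfer}
Let $X$ be positive and let $F$ fit $X$ at $k$. Let $0<b_0\leq b_1\leq\cdots$ and put $C_\ell=(1+b_\ell x)X_\ell$. Fix $n\geq0$ and $r\geq k$, and write $\kappa=\kappa^C_{n,r}$. Suppose that
$$
\Delta_n(C_0,\ldots,C_{r-1})>0,\qquad\Delta_{n+1}(C_0,\ldots,C_{r-1})\geq0,
$$
and that $(-1)^{r-\ell}\kappa(X_\ell)\geq0$ for all $\ell<r$. Then
$$
(-1)^{r-k}\kappa\big((1+b_kx)F\big)>0.
$$
\end{lemma}

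\noindent{\em Proof}: For $\ell<r$ we have $\kappa(C_\ell)=0$, so $\kappa(xX_\ell)=-\kappa(X_\ell)/b_\ell$. Write $F=\psi+\sum_{\ell<r}y_\ell X_\ell$ as in Lemma \ref{lem-signs}. Since $\psi$ vanishes in rows $n,\ldots,n+r-1$, (\ref{eq-ends}) gives
\begin{align*}
\kappa\big((1+b_kx)F\big)={}&\Delta_n(C_0,\ldots,C_{r-1})\,\psi[n+r]\\
&+(-1)^rb_k\,\Delta_{n+1}(C_0,\ldots,C_{r-1})\,\psi[n-1]\\
&+\sum_{\ell<r}y_\ell\left(1-\frac{b_k}{b_\ell}\right)\kappa(X_\ell).
\end{align*}
Multiply through by $(-1)^{r-k}$. By (\ref{eq-error}) the first term becomes positive and the second non-negative. The factor $1-b_k/b_\ell$ is non-negative for $\ell\geq k$ and non-positive for $\ell<k$, just as $(-1)^{\ell-k}y_\ell$ is. So every term of the sum becomes non-negative. \qed

\medskip

We can now treat monotone zeros.

\begin{lemma}\label{lem-monotone}
Suppose that $g_0$ and all the ratios $g_{k+1}/g_k$ are Edrei series, and that $\gamma(g_0)>0$. Let $d\geq1$, let $0<b_{0,i}\leq b_{1,i}\leq\cdots$ for $1\leq i\leq d$, and put
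$$
C_k=x^kg_k\prod_{i=1}^d(1+b_{k,i}x),\qquad W_{k,i}=\frac{C_k}{1+b_{k,i}x}.
$$
Then $C$ is positive, and $W_{k,i}$ fits $C$ at $k$ for all $k$ and $i$.
\end{lemma}

\noindent{\em Proof}: We use induction on $d$. Let $d=1$ and $G_k=x^kg_k$. By Lemma \ref{lem-chain} the columns $G_0,xG_0,G_1,xG_1,\ldots$ form a totally non-negative matrix. So when
$$
\Delta_n(C_0,\ldots,C_r)\qquad\mbox{and}\qquad\Delta_n(C_0,\ldots,C_{k-1},G_k,C_k,\ldots,C_{r-1})
$$
are expanded by multilinearity, all terms are non-negative. The first expansion contains $\Delta_n(G_0,\ldots,G_r)$, and the second contains a positive multiple of
$$
\Delta_n(G_0,\ldots,G_k,xG_k,\ldots,xG_{r-1}).
$$
Both of these are positive, again by Lemma \ref{lem-chain}.

Now let $d\geq2$. Fix $N$, and consider the finitely many quantities
\begin{align*}
P(n,r)&=\Delta_n(C_0,\ldots,C_{r-1})&&(n+r\leq N+1),\\
Q(n,r,k,i)&=(-1)^{r-k}\kappa^C_{n,r}(W_{k,i})&&(n+r\leq N,\ k\leq r,\ i\leq d).
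\end{align*}
They are polynomials in the $b_{k,i}$. We claim that, for an array $(b_{k,i})$ as in the statement, {\em if all these quantities are non-negative then they are all positive}.

We have $P(0,r)=1$. Suppose that $n\leq N$ and that all the $P(n,r)$ are positive. We show that all the $Q(n,r,k,j)$ and all the $P(n+1,r)$ are positive, which proves the claim by induction on $n$.
\begin{itemize}
\item Given $j$, choose $i\neq j$ and put $X_\ell=W_{\ell,i}$. By the case $d-1$, the family $X$ is positive and $F=X_k/(1+b_{k,j}x)$ fits it at $k$. With $b_\ell=b_{\ell,i}$, the remaining hypotheses of Lemma \ref{lem-transfer} read $P(n,r)>0$, $P(n+1,r)\geq0$ and $Q(n,r,\ell,i)\geq0$. Since $(1+b_{k,i}x)F=W_{k,j}$, its conclusion is $Q(n,r,k,j)>0$.
\item We have $P(n+1,0)=1$. Suppose that $P(n+1,r)=0$, with $r$ minimal and $1\leq r\leq N-n$. By (\ref{eq-ends}), $\kappa^C_{n,r}$ involves only rows $n+1,\ldots,n+r$, as does $\kappa^C_{n+1,r-1}$. Both vanish on $C_0,\ldots,C_{r-2}$, which are linearly independent in those $r$ rows because $P(n+1,r-1)>0$. Both have a positive coefficient in row $n+r$. So one is a positive multiple of the other. Evaluating at $W_{0,1}$, this contradicts $Q(n,r,0,1)>0$ and $Q(n+1,r-1,0,1)\geq0$.
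\end{itemize}

Finally consider the arrays $1-t+tb_{k,i}$ for $0\leq t\leq1$. Each is positive and non-decreasing in $k$. The set of $t$ for which all the quantities $P$ and $Q$ are positive is open in $[0,1]$, and by the claim it is closed. It contains $0$, by the case $d=1$ with $(1+x)^{d-1}g_k$ in place of $g_k$. So it contains $1$. As $N$ was arbitrary, the lemma follows. \qed

\medskip

\noindent{\em Proof (of item \ref{item1} of Theorem \ref{thm-main})}: Let $\ff$ have restricted decay, and let $\alpha_{k,i}$ be the parameters $\alpha_i$ of $f_k$ in (\ref{eq-edrei}). Fix $d\geq1$ and $\varepsilon>0$, and put
$$
g_k=\frac{e^{(\gamma(f_k)+\varepsilon)x}}{\prod_i(1-\alpha_{k,i}x)},\qquad
\rho_{k,i}=\beta_i(f_k)+\varepsilon(d+1-i),\qquad
b_{k,i}=\max_{j\leq k}\rho_{j,i}
$$
for $1\leq i\leq d$. By (b) and (c) of Definition \ref{def-decay}, Lemma \ref{lem-monotone} applies to the $g_k$ and $b_{k,i}$. Let $C_k$ and $W_{k,i}$ be as there. By (a),
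$$
b_{k,1}\geq\rho_{k,1}>b_{k,2}\geq\rho_{k,2}>\cdots>b_{k,d}\geq\rho_{k,d}>0.
$$
So in the partial fraction expansion
$$
\prod_{i=1}^d\frac{1+\rho_{k,i}x}{1+b_{k,i}x}=c_{k,0}+\sum_{i=1}^d\frac{c_{k,i}}{1+b_{k,i}x}
$$
we have $c_{k,0}=\prod_i\rho_{k,i}/b_{k,i}>0$ and
$$
c_{k,i}=\left(1-\frac{\rho_{k,i}}{b_{k,i}}\right)\prod_{j\neq i}\frac{b_{k,i}-\rho_{k,j}}{b_{k,i}-b_{k,j}}\geq0.
$$
By Lemma \ref{lem-select} the family
$$
Y_k=x^kg_k\prod_{i=1}^d(1+\rho_{k,i}x)=c_{k,0}C_k+\sum_{i=1}^dc_{k,i}W_{k,i}
$$
is positive, so its matrix is totally non-negative. As $\varepsilon\to0$ and then $d\to\infty$ this matrix tends entrywise to $T^{\ff}$. The same argument applies to every resampling of $\ff$. \qed

\medskip

We turn to the converse. For series $f,g$ with constant term $1$, let $M_s(f,g)$ be the matrix with columns
$$
f,\ xf,\ \ldots,\ x^{s-1}f,\ x^sg,\ x^{s+1}g,\ \ldots.
$$
Call $(f,g)$ {\em good} if $M_s(f,g)$ is totally non-negative for every $s\geq0$. Both members of a good pair are Edrei series, by the classical theorem. Goodness is preserved by coefficientwise limits, and by multiplying $f$ and $g$ by a common Edrei series. Poles can be removed by the device used in the Toeplitz case in \cite{ASW}.

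\begin{lemma}\label{lem-poles}
If $(f,g)$ is good then every pole of $f$ is a pole of $g$ of at least the same order. Removing the factors $1/(1-\alpha_ix)$ of $f$ from both $f$ and $g$ leaves a good pair.
\end{lemma}

\noindent{\em Proof}: Let $1/\alpha$ be the smallest pole of $f$, so that $f[t+1]/f[t]\to\alpha$. Let $F_1,\ldots,F_r$ be columns of $M_s(f,g)$, in order, and let $n\geq0$. For $t\geq1$ the determinant $\Delta_{t+n-1}(f,x^tF_1,\ldots,x^tF_r)$ is a minor of $M_{s+t}(f,g)$. Divide its first column by $f[t+n-1]$ and let $t\to\infty$. That column tends to $(1,\alpha,\ldots,\alpha^r)$, and the other columns do not change. Subtracting $\alpha$ times each row from the next, starting at the bottom, shows that
$$
\Delta_n\big((1-\alpha x)F_1,\ldots,(1-\alpha x)F_r\big)\geq0.
$$
By Lemma \ref{lem-cryer}(ii), the pair $((1-\alpha x)f,(1-\alpha x)g)$ is good. In particular $(1-\alpha x)g$ is an Edrei series. It therefore has no positive zero, and so $g$ has a pole at $1/\alpha$. Now repeat, passing to the limit if $f$ has infinitely many poles. \qed

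\medskip

For the zeros we use the finite section method familiar from the theory of Toeplitz operators. Let $(f,g)$ be good, with $f$ entire. Choose $0<R'\leq R$ so that $f$ has no zero of modulus $R$ and $g$ has no zero of modulus $R'$. Write
$$
f=\fin\fout,\qquad g=\gin\gout,
$$
where $\fin$ and $\gin$ are the polynomials with constant term $1$ whose zeros, with multiplicity, are those of $f$ in $|x|<R$ and those of $g$ in $|x|<R'$. Let their degrees be $n$ and $n'$. Note that $1/\fout$ is analytic on $|x|\leq R$ and $1/\gout$ is analytic on $|x|\leq R'$.

\begin{lemma}\label{lem-null}
Suppose that $D=n-n'\geq1$, and let $h$ be a real polynomial of degree less than $D$. Define $(v_k)_{k\in{\mathbb Z}}$ by
$$
\sum_{k<0}v_kx^k=-\frac{h\gin}{\fin},\qquad\sum_{k\geq0}v_kx^k=\frac{h\fout}{\gout},
$$
the first function being expanded at $\infty$ and the second at $0$. Then $((-1)^kv_k)$ has at most $D-1$ sign changes.
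\end{lemma}

\noindent{\em Proof}: Let $s\geq n$. For a vector $c=(c_k)_{-s\leq k<s}$ put $A=\sum_{k<0}c_kx^k$ and $B=\sum_{k\geq0}c_kx^k$. Let $K_s$ be the space of those $c$ for which
\begin{equation}\label{eq-section}
Af+Bg=x^{-s}u+O(x^{s+n'})
\end{equation}
for some polynomial $u$ of degree less than $n$. This space is the kernel of a $(2s-D)\times2s$ submatrix of $M_s(f,g)$. By Lemma \ref{lem-GK} it is enough to show that $\dim K_s=D$ for large $s$, and that $v$ is a coordinatewise limit of vectors in $K_s$.

Given $u$, (\ref{eq-section}) says first that $A$ consists of the negative powers in the Laurent series $x^{-s}u/f$. Write $x^{-s}u/f=A+\Phi$ and $\Psi=f\Phi$. The rest of (\ref{eq-section}) says that $\Psi/g=B+O(x^{s+n'})$. So $K_s$ is isomorphic to the space of those $u$ for which
\begin{equation}\label{eq-conditions}
(\Psi/g)[k]=0\qquad\mbox{for }s\leq k<s+n'.
\end{equation}

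We now reparametrize $u$. Put $\|F\|=\sum_k|F[k]|R^k$. For a polynomial $w$ of degree less than $n$, let $w_s$ be the remainder of $x^sw$ modulo $\fin$, and let $u$ be the remainder of $w_s\fout$ modulo $\fin$. The map $w\mapsto u$ is a linear bijection. The zeros of $\fin$ have modulus less than $R$, so $\|w_s\|=o(R^s)\|w\|$. The function $u/f-w_s/\fin$ is analytic on $|x|\leq R$, and is obtained from $w_s$ by a linear map independent of $s$. So its norm is also $o(R^s)\|w\|$. If $\sum_{k<0}\sigma_kx^k$ is the expansion of $-w/\fin$ at $\infty$, then
$$
\frac{x^{-s}w_s}{\fin}=\sum_{k=-s}^{-1}\sigma_kx^k+\frac{w}{\fin}.
$$
It follows that
\begin{equation}\label{eq-limits}
c_k=\sigma_k+o(1)\|w\|\ \mbox{ for each fixed }k<0,\qquad\|\Psi-w\fout\|=o(1)\|w\|.
\end{equation}

Next write $\Psi/g=\tau/\gin+\omega$, where $\tau=\tau(\Psi)$ is the remainder of $\Psi/\gout$ modulo $\gin$. Then $\|\tau\|=O(\|\Psi\|)$, and $\omega$ is analytic and $O(\|\Psi\|)$ in $|x|<R'$, so $\omega[k]=O(R'^{-k}\|\Psi\|)$. Running the linear recurrence for the coefficients of $\tau/\gin$ backwards recovers $\tau$ from rows $s,\ldots,s+n'-1$ of $\tau/\gin$. This is an invertible linear map, and its norm is $o(R'^s)$ because the zeros of $\gin$ have modulus less than $R'$. Applying it to (\ref{eq-conditions}) and using (\ref{eq-limits}), we put (\ref{eq-conditions}) in the form $\Lambda_sw=0$, where the linear maps $\Lambda_s$ converge to
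$$
\Lambda:w\mapsto\tau(w\fout).
$$

Since $R'\leq R$, the function $\fout/\gout$ does not vanish at the zeros of $\gin$. So $\Lambda$ maps onto the polynomials of degree less than $n'$, and its kernel consists of the multiples of $\gin$. Hence for large $s$ the kernel of $\Lambda_s$ has dimension $D$, and these kernels contain polynomials $w$ tending to $h\gin$. By (\ref{eq-limits}) the corresponding vectors in $K_s$ tend coordinatewise to $v$. \qed

\medskip

\noindent{\em Proof (of item \ref{item2} of Theorem \ref{thm-main})}: Suppose that every resampling with at most two distinct terms has a totally non-negative matrix. Then for $k<\ell$ the pair $(f,g)=(f_k,f_\ell)$ is good. So all the $f_k$ are Edrei series, and Lemma \ref{lem-poles} gives condition (c) of Definition \ref{def-decay}. By the same lemma we may take $f$ to be entire when checking (a) and (b).

We use the discrete form of Rolle's theorem: if a non-zero sequence $(a_j)_{j\in{\mathbb Z}}$ tends to $0$ in both directions and has at least $p$ sign changes, then $\nabla a=(a_j-a_{j-1})$ has at least $p+1$.

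\begin{itemize}
\item Suppose that (a) fails, so that $\beta_i(g)<\beta_{i+1}(f)$ for some $i$. Choose $R=R'$ with $1/R$ strictly between these two numbers, avoiding the moduli of the zeros of $f$ and $g$. Then $n\geq i+1$ and $n'\leq i-1$, so $D\geq2$. Let $v$ be the sequence of Lemma \ref{lem-null} for $h=1$, and put $a_j=(-R)^jv_j$. This tends to $0$ in both directions, and
$$
a_{-D}\neq0,\qquad a_{-1}=0,\qquad a_0=1.
$$
So $\nabla a$ takes both signs on $j\leq-1$ and both signs on $j\geq0$. It has at least two sign changes, and $\nabla^{D-1}a$ has at least $D$. But $\nabla^{D-1}a=((-R)^j\tilde v_j)$, where $\tilde v$ is the sequence for $h=(1+x/R)^{D-1}$. This contradicts Lemma \ref{lem-null}.

\item For (b), multiply $f$ and $g$ by $\prod_{i\geq1}(1+2^{-i}x)$, which does not change $\gamma(f)$ or $\gamma(g)$. Now $f$ has infinitely many zeros, so for any admissible $R'$ we can choose $R\geq R'$ with $D\geq1$. Put $a_j=(-R')^j(\fout/\gout)[j]$ for $j\geq0$ and $a_j=0$ for $j<0$. If $a$ had a sign change then $\nabla^{D-1}a$ would have at least $D$, all within $j\geq0$. This would contradict Lemma \ref{lem-null} for $h=(1+x/R')^{D-1}$. So $\fout(-x)/\gout(-x)$ has non-negative coefficients. Letting $R'\to\infty$, so does the entire function
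$$
e^{(\gamma(g)-\gamma(f))x}\prod_i(1+\alpha_ix),
$$
where the $1/\alpha_i$ are the poles of $g$. This function is therefore at least $1$ for all $x>0$. Since $\sum_i\log(1+\alpha_ix)=o(x)$ as $x\to\infty$, we get $\gamma(g)\geq\gamma(f)$.
\end{itemize}
Thus $\ff$ has restricted decay. \qed

\end{document}
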